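# Hamiltonian simulation using adaptive Cayley transforms: complexity analysis and exponential fast-forwarding of the linearized Vlasov-Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonian simulation (HS) from a block-encoding needs a number of queries linear in the evolution time $t$, and existing quantum algorithms for the collisionless linearized Vlasov-Poisson equation inherit this cost. In this work, we show that the same discretized equation can be simulated with a number of gates polylogarithmic in $t$, the velocity grid size, and the inverse error. The result holds in one, two, and three dimensions, for every wave vector and initial state, without quantum random access memory. Our algorithm uses Cayley transforms of the Hamiltonian at adaptively chosen complex shifts. We prove that $\Theta(\log t)$ such transforms are necessary and sufficient for HS, and we implement each of them by a few generalized reflections. The method extends to the unmagnetized Vlasov-Maxwell system and to a collisional model.

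## I. INTRODUCTION

### A. Background

Simulating time evolution is a central use of quantum computers. Given a block-encoding of $H/\alpha$, quantum signal processing and the quantum singular value transformation (QSVT) implement $e^{-iHt}$ to error $\varepsilon$ with $\mathcal O(\alpha t+\log(1/\varepsilon))$ queries, and the linear dependence on $t$ is unavoidable in that model [1,2].

Classical systems can be treated in this way when their equations have Schrödinger form. Engel, Smith, and Parker found such a form for the linearized Vlasov-Poisson system [3]. Toyoizumi, Yamamoto, and Hoshino [4] showed that oblivious amplitude amplification (OAA) gives a cheaper QSVT-based HS than fixed-point amplification. For this system, in up to three dimensions and with $N_v$ velocity grid points, they obtained the gate complexity

$$
\mathcal O\big(\mathrm{poly}(\log N_v)\,[\,t+\log(1/\varepsilon)\,]\big). \tag{1}
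$$

The factor $t$ is a serious limitation. At a small wavenumber $k$, the Landau damping time is of order $k^3e^{1/(2k^2)}$ [5]. Following a weakly damped wave until it decays therefore takes exponentially many gates under Eq. (1).

### B. Contribution of this paper

We replace $t$ in Eq. (1) by a power of $\log t$.

**Theorem.** *Fix the velocity dimension $d$. Let $H$ be the Vlasov-Poisson Hamiltonian of Refs. [3,4], given in Eq. (5) below, with rational wave vector and velocity cutoffs of total bit length $\ell$. For $t>0$ and $0<\varepsilon<1/2$, put*

$$
L=\ell+\log N_v+\log(2+t)+\log(1/\varepsilon).
$$

*There is a circuit of $\mathrm{poly}(L)$ one- and two-qubit gates, constructible in classical time $\mathrm{poly}(L)$, that is a $(1,\mathrm{poly}(L),\varepsilon)$-block-encoding of $e^{-iHt}$.*

The count includes all arithmetic, and no oracle or quantum random access memory (QRAM) is assumed. The time may exceed the recurrence time of the grid. In the example above, evolution over one damping time on a grid with $N_v=\mathrm{poly}(t)$ costs $\mathrm{poly}(1/k,\log(1/\varepsilon))$ gates.

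We also obtain two general results. First, when Cayley transforms of $H$ can be queried, HS has query complexity $\Theta(\log\alpha t)$ for large $\alpha t$, uniformly in $0<\varepsilon\le 1/10$. Second, every diagonal plus low-rank Hamiltonian with efficiently computable partial resolvent sums can be exponentially fast-forwarded.

### C. Comparison to prior work

Since Ref. [4], the constants of generic HS have been improved, and the leading coefficient of $\alpha t$ has been brought down to one [6–8]. For the Vlasov Hamiltonian, the authors of Ref. [9] have compared product formulas, and those of Ref. [10] have reduced the depth of the block-encoding. All these methods cost at least linearly in $t$. The authors of Ref. [11] have used a Hermite representation to reduce the system size. Sublinear time dependence is known for history states of stable dissipative equations [12] and has been used for a weakly nonlinear plasma model [13], but that mechanism does not apply to unitary dynamics. To our knowledge, no earlier algorithm for the collisionless system has a cost sublinear in $t$.

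The equivalence of fast-forwarding and exponentially precise energy measurement is due to Atia and Aharonov [14], and Ref. [15] gives further fast-forwardable families. We use their pattern of estimating the energy, applying a phase, and uncomputing. Our estimator is related to noisy binary search [16] and random-walk phase estimation [17].

Cayley transforms appear in recent HS algorithms [8,18], and resolvents appear in algorithms for matrix functions and eigenvalues [19,20]. The Woodbury identity has been used for quantum linear systems [21]. Our contribution is to move the shift adaptively until it is exponentially close to the spectrum, and to show that the transform of the Vlasov Hamiltonian remains cheap there. The other established tools are credited where they are used.

### D. Organization of the paper

Section II defines Cayley queries and the plasma Hamiltonian. Section III analyzes HS with these queries and implements them for diagonal plus low-rank matrices. Section IV proves the theorem and discusses data extraction and extensions. Section V summarizes the results and their limitations.

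## II. PRELIMINARY

### A. Block-encoding and Cayley transform

A unitary $U$ is a $(\beta,a,\varepsilon)$-block-encoding of $A$ if

$$
\big\|A-\beta(\langle0|_a\otimes I)U(|0\rangle_a\otimes I)\big\|\le\varepsilon .
$$

Throughout, $H$ is Hermitian and $\alpha\ge\|H\|$ is known. For a nonreal shift $z=\xi+i\eta$, the Cayley transform

$$
W_z(H)=(H-\bar z)(H-z)^{-1}=I+2i\eta\,(H-z)^{-1} \tag{2}
$$

is unitary, and $W_{\bar z}(H)=W_z(H)^\dagger$. A *Cayley query* applies $W_z(H)$ or the identity. The choice, including the shift from a finite set fixed by the algorithm, is read from a quantum register.

Although $W_z$ is always unitary, it resolves energies near $\xi$ on the scale $|\eta|$. A generic block-encoding cannot supply it cheaply for small $|\eta|$, so our results do not conflict with the linear lower bound.

### B. The linearized Vlasov-Poisson system

We use the dimensionless discretization of Refs. [3,4]. In direction $p=1,\dots,d$, the grid is

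$$
v_{\mathbf j,p}=-v_{p,\max}+j_p\Delta v_p,\qquad 0\le j_p<N_{v_p},\qquad \Delta v_p=\frac{2v_{p,\max}}{N_{v_p}-1},
$$

where $N_{v_p}\ge2$ is a power of two. Put $N_v=\prod_pN_{v_p}$, $\Delta v=\prod_p\Delta v_p$, and

$$
f_{\rm M}(\mathbf v)=(2\pi)^{-d/2}e^{-|\mathbf v|^2/2},\qquad \mu_{\mathbf j}=\sqrt{\Delta v\,f_{\rm M}(\mathbf v_{\mathbf j})}. \tag{3}
$$

For a wave vector $\mathbf k$, the rescaled perturbation $F_{\mathbf j}=i\sqrt{\Delta v/f_{\rm M}(\mathbf v_{\mathbf j})}\,f_1(\mathbf v_{\mathbf j})$ and the electric field obey

$$
i\dot F_{\mathbf j}=(\mathbf k\cdot\mathbf v_{\mathbf j})F_{\mathbf j}+\mu_{\mathbf j}\sum_pv_{\mathbf j,p}E_p,\qquad
i\dot E_p=\sum_{\mathbf j}\mu_{\mathbf j}v_{\mathbf j,p}F_{\mathbf j}. \tag{4}
$$

We store $F_{\mathbf j}$ on $|0\rangle_r|\mathbf j\rangle_v$ and $E_p$ on $|e_p\rangle=|p\rangle_r|\mathbf 0\rangle_v$. The Hamiltonian is

$$
H=D+\sum_{p=1}^d\big(|h_p\rangle\langle e_p|+|e_p\rangle\langle h_p|\big),\qquad
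|h_p\rangle=\sum_{\mathbf j}\mu_{\mathbf j}v_{\mathbf j,p}|0\rangle_r|\mathbf j\rangle_v . \tag{5}
$$

Here $D$ is diagonal, with entry $\mathbf k\cdot\mathbf v_{\mathbf j}$ on $|0\rangle_r|\mathbf j\rangle_v$ and zero elsewhere. With the unnormalized vectors $|g_{p,\pm}\rangle=|h_p\rangle\pm|e_p\rangle$, this becomes

$$
H=D+\frac12\sum_{p=1}^d\big(|g_{p,+}\rangle\langle g_{p,+}|-|g_{p,-}\rangle\langle g_{p,-}|\big). \tag{6}
$$

Thus $H$ is a diagonal matrix plus $2d$ rank-one terms, and $\|g_{p,\pm}\|\ge1$.

## III. CAYLEY-BASED HAMILTONIAN SIMULATION

### A. Adaptive walk of the shift

We first construct the algorithm used for the theorem. It measures $W_z(H)$ coarsely and moves $z$ toward the eigenvalue indicated by the outcome. In this subsection $\eta>0$.

Prepare a four-level register in $(|0\rangle+|1\rangle)/\sqrt2$ and apply $W_z(H)$ controlled on $|1\rangle$. Then apply the Fourier transform $|a\rangle\mapsto\frac12\sum_{m=0}^3i^{-am}|m\rangle$. With one query, this implements

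$$
|\psi\rangle\mapsto\sum_{m=0}^3|m\rangle\otimes\frac{I+i^{-m}W_z(H)}{\sqrt8}|\psi\rangle . \tag{7}
$$

Let $|\psi\rangle$ be an eigenvector with eigenvalue $\lambda$, and put $y=(\lambda-\xi)/\eta$. Then $W_z(\lambda)=(y+i)/(y-i)$. The eigenvector is unchanged, and the outcome probabilities are

$$
p_0=\frac{y^2}{2(1+y^2)},\quad p_1=\frac{(1+y)^2}{4(1+y^2)},\quad p_2=\frac1{2(1+y^2)},\quad p_3=\frac{(1-y)^2}{4(1+y^2)} .
$$

On outcome $m$, we replace $z$ by $z'=\xi+\eta\zeta_m$, where

$$
\zeta_0=2i,\qquad \zeta_1=\frac{3+4i}5,\qquad \zeta_2=\frac i2,\qquad \zeta_3=\frac{-3+4i}5 . \tag{8}
$$

To measure progress, we use the potential

$$
\Phi(z)=\frac{|\lambda-z|^2}{\operatorname{Im}z}=\eta(1+y^2)\ \ge\ 2|\lambda-\xi| . \tag{9}
$$

For $m=0,1,2,3$, the values of $\Phi(z')/\eta$ are respectively

$$
\frac{y^2+4}2,\qquad \frac{5y^2-6y+5}4,\qquad \frac{4y^2+1}2,\qquad \frac{5y^2+6y+5}4 .
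$$

Averaging them gives an exact contraction:

$$
\mathbb E\,\Phi(z')=\frac{\eta}{1+y^2}\left[\frac{y^4+8y^2+1}{4}+\frac{10(1+y^2)^2-24y^2}{16}\right]=\frac78\,\Phi(z). \tag{10}
$$

Start from $z_0=i\alpha$, where $\Phi(z_0)\le2\alpha$. After $n$ steps, Eqs. (9) and (10) imply

$$
\mathbb E\,|\lambda-\xi_n|\le\alpha\,(7/8)^n \tag{11}
$$

for every eigenvalue. No spectral gap is needed.

We now run the walk coherently. Each step writes its outcome in two fresh qubits, and the current shift is computed reversibly from the earlier outcomes. Call this unitary $\mathcal E$. Let $\Theta$ multiply each outcome record by $e^{-it\xi_n}$, and define $U_{\rm HS}=\mathcal E^\dagger\Theta\mathcal E$.

All operations preserve the eigenspaces of $H$, and different records are orthogonal. Hence the all-zero block of $U_{\rm HS}$ acts on the $\lambda$ eigenspace as the scalar $\mathbb E\,e^{-it\xi_n}$. By Eq. (11),

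$$
\big\|\langle0|U_{\rm HS}|0\rangle-e^{-iHt}\big\|\le\max_\lambda\,t\,\mathbb E|\lambda-\xi_n|\le\alpha t\,(7/8)^n . \tag{12}
$$

For $\alpha t>\varepsilon$, the number of queries is therefore

$$
Q_{\rm HS}=2\left\lceil\frac{\ln(\alpha t/\varepsilon)}{\ln(8/7)}\right\rceil\le15\ln(\alpha t/\varepsilon)+2 . \tag{13}
$$

For $\alpha t\le\varepsilon$, the identity suffices. Algorithm 1 collects the steps. It needs neither QSVT phases nor amplitude amplification.

> **Algorithm 1.** The Cayley-based Hamiltonian simulation
>
> **Input:** Cayley queries to $H$, a bound $\alpha\ge\|H\|$, a time $t$, and a tolerance $\varepsilon$.
>
> **Output:** a $(1,a,\varepsilon)$-block-encoding of $e^{-iHt}$.
>
> **Runtime:** $2n=Q_{\rm HS}$ queries, given by Eq. (13).
>
> **Procedure:**
> 1. Set $z_0=i\alpha$.
> 2. Repeat $n$ times: apply Eq. (7) with a fresh outcome register, and update the shift by Eq. (8).
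> 3. Apply the phase $e^{-it\operatorname{Re}z_n}$.
> 4. Reverse step 2.

### B. Removing the dependence on the error

With OAA, the number of queries can be made independent of $\varepsilon$. This subsection and the next concern queries only, and the main theorem does not depend on them.

Let $f$ be smooth and supported in $[-2,2]$. Fix a smooth, compactly supported $\chi$ equal to one near zero, and put $\tilde f(\xi+i\eta)=[f(\xi)+i\eta f'(\xi)]\chi(\eta)$. The Helffer-Sjöstrand formula [22] and Eq. (2) give

$$
f(\lambda)=\frac1\pi\int\frac{\bar\partial\tilde f(z)}{\lambda-z}\,d\xi\,d\eta
=\int\big(W_z(\lambda)-1\big)\frac{\bar\partial\tilde f(z)}{2\pi i\eta}\,d\xi\,d\eta . \tag{14}
$$

Since $2\bar\partial\tilde f=i\eta f''\chi+i(f+i\eta f')\chi'$, the last density has bounded support and is bounded by a constant times $\|f\|_{C^2}$.

Discard a thin strip around $\eta=0$ and take Riemann sums on the rest. This approximates $f$ uniformly on $\mathbb R$, to any error $\delta>0$, by a finite combination of $1$ and Cayley transforms. Its absolute coefficient sum is at most $C\|f\|_{C^2}$, with $C$ independent of $\delta$.

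Note that $W_z((H-x_0)/w)=W_{x_0+wz}(H)$ for real $x_0$ and $w>0$. A linear combination of unitaries [23] thus block-encodes $f((H-x_0)/w)$ with one query, error $\delta$, and any normalization $\beta\ge C\|f\|_{C^2}$.

Fix real smooth functions $f_{-1},f_0,f_1$ supported in $(-2,0)$, $(-\frac12,\frac12)$, and $(0,2)$, with $\sum_af_a^2=1$ on $[-1,1]$. Suppose that $|\lambda-x_0|\le w$. The state

$$
\sum_{a=-1}^1f_a\big((\lambda-x_0)/w\big)\,|a\rangle \tag{15}
$$

is normalized, and every branch with nonzero amplitude satisfies $|\lambda-(x_0+aw/2)|\le w/2$.

A uniform superposition over $a$, followed by the controlled block-encodings, prepares Eq. (15) with amplitude $1/(\sqrt3\beta)$. Choose the constant $\beta$ so that this amplitude equals $\sin(\pi/2q)$ for an odd integer $q$. For fixed $\lambda$, the circuit acts only on ancillas. Hence $(q-1)/2$ rounds of amplitude amplification, with reflections on the ancillas alone, prepare Eq. (15) using $q$ queries. The error tends to zero with $\delta$, uniformly in $\lambda$.

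Starting from $(x_0,w)=(0,\alpha)$, we halve the interval in this way $n=\lceil\log_2(1+\alpha t)\rceil$ times, so that $wt\le1$. The function $e^{-iwty}$, smoothly cut off outside $[-1,1]$, now has bounded $C^2$ norm. The same construction therefore applies $e^{-i(\lambda-x_0)t}$ with $\mathcal O(1)$ queries.

After multiplication by $e^{-ix_0t}$, every branch carries the phase $e^{-i\lambda t}$. Reversing the halving steps restores the ancillas. Taking $\delta$ small enough gives any error $\varepsilon>0$ with

$$
\mathcal O\big(\log(2+\alpha t)\big) \tag{16}
$$

queries, where the constant does not depend on $\varepsilon$.

### C. Lower bound

We show that Eq. (16) is optimal by adapting the adversary weights for ordered search [24]. Let $\alpha t\ge2\pi$, $\varepsilon\le1/10$, and $J=\lfloor\alpha t/\pi\rfloor+1$. Consider the one-qubit Hamiltonians

$$
H_m=(m\pi/t)|1\rangle\langle1|,\qquad 0\le m<J .
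$$

Evolution for time $t$ sends $|+\rangle$ to $|+\rangle$ or $|-\rangle$, according to the parity of $m$. Let $|\psi_m\rangle$ be the state of an HS algorithm on this input, and define

$$
\Sigma=\sum_{m-m'\ {\rm odd}}\frac{\langle\psi_m|\psi_{m'}\rangle}{|m-m'|}.
$$

Initially,

$$
\Sigma=\Sigma_0=2\sum_{j<J,\ j\ {\rm odd}}\frac{J-j}{j}\ \ge\ \frac J2\ln\frac J2 .
$$

At the end, states of opposite parity have overlap at most $\sin(2\arccos0.9)<4/5$. Hence $|\Sigma|\le4\Sigma_0/5$.

Only queries change $\Sigma$. Rescale energies so that $\pi/t=1$, and let $b_{m,z}$ be the norm of the component of $|\psi_m\rangle$ that queries the shift $z$. By Eq. (2),

$$
|W_z(m)-W_z(m')|=\frac{2|\eta|\,|m-m'|}{|m-z|\,|m'-z|}.
$$

One query therefore changes $\Sigma$ by at most

$$
\sum_z\sum_{m\ne m'}\frac{2|\eta|\,b_{m,z}b_{m',z}}{|m-z|\,|m'-z|}. \tag{17}
$$

For fixed $z$, let $m_0$ be an integer nearest to $\xi$. Then

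$$
\sum_{m\ne m_0}\frac1{|m-z|^2}\le2\sum_{j\ge0}\frac1{(j+\frac12)^2+\eta^2}=\frac{\pi\tanh\pi|\eta|}{|\eta|}\le\min\left\{\pi^2,\frac\pi{|\eta|}\right\}.
$$

By the Cauchy-Schwarz inequality, the pairs not containing $m_0$ contribute at most $2\pi\sum_mb_{m,z}^2$. Since $|\eta|\le|m_0-z|$, the pairs containing $m_0$ contribute at most $4\pi\sum_mb_{m,z}^2$. Thus Eq. (17) is at most $6\pi J$, and the number of queries is at least

$$
\frac{\Sigma_0}{30\pi J}\ge\frac1{60\pi}\ln\frac{\alpha t}{2\pi}. \tag{18}
$$

### D. Hamiltonian simulation for diagonal plus low-rank matrices

We next turn Algorithm 1 into a circuit. Consider an $s$-qubit Hamiltonian

$$
H=D+\sum_{l=1}^Kc_l|g_l\rangle\langle g_l| , \tag{19}
$$

with $D$ real and diagonal and $c_l$ real. Assume that $\|D\|,|c_l|\le2^B$ and $1\le\|g_l\|\le2^B$, and that $B$ also bounds the length of the description of $H$.

Let $G$ be the matrix with columns $|g_l\rangle$. For a bit string $\sigma$ of length at most $s$, let $P_\sigma$ project onto the basis states whose labels begin with $\sigma$. The partial resolvent sums are the $K\times K$ matrices

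$$
M_\sigma(z)=G^\dagger P_\sigma(D-z)^{-1}G . \tag{20}
$$

We write $M$ when $\sigma$ is empty, and impose the following condition.

**(S)** For $z$ with rational coordinates and $\eta>0$, a deterministic classical algorithm computes $M_\sigma(z)$, each $c_l$, and any entry of $D$ or $G$ to error $2^{-b}$. Its running time is polynomial in $s,K,B,b$ and the bit length of $z$.

We show that under (S) the gate complexity of HS is

$$
\mathrm{poly}\big(s,K,B,\log(2+t),\log(1/\varepsilon)\big). \tag{21}
$$

*Factorization.* Let $H_l$ consist of $D$ and the first $l$ rank-one terms. Put

$$
|u_l\rangle=(H_{l-1}-z)^{-1}|g_l\rangle,\qquad \gamma_l=\langle g_l|u_l\rangle .
$$

The Sherman-Morrison formula and the identity $\langle g_l|(H_{l-1}-z)^{-1}=\langle u_l|W_z(H_{l-1})$ give

$$
W_z(H_l)=\left(I-\frac{2i\eta c_l}{1+c_l\gamma_l}|u_l\rangle\langle u_l|\right)W_z(H_{l-1}).
$$

Write $\hat u_l=u_l/\|u_l\|$. Since $\operatorname{Im}\gamma_l=\eta\|u_l\|^2$, we obtain

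$$
W_z(H)=V_K\cdots V_1W_z(D),\qquad V_l=I+(\omega_l-1)|\hat u_l\rangle\langle\hat u_l|,\qquad \omega_l=\frac{1+c_l\bar\gamma_l}{1+c_l\gamma_l}. \tag{22}
$$

Here $|\omega_l|=1$. The Cayley transform is thus a diagonal phase followed by $K$ generalized reflections. There is no postselection, however small $\eta$ is.

*Data for the reflections.* Let $C_l=\mathrm{diag}(c_1,\dots,c_{l-1},0,\dots,0)$. We have

$$
(H_{l-1}-z)(D-z)^{-1}G=G(I+C_lM),
$$

and it follows that

$$
(I+C_lM)^{-1}=I-C_lG^\dagger(H_{l-1}-z)^{-1}G .
$$

Let $a_l$ be the $l$th column of this inverse. Then

$$
|u_l\rangle=(D-z)^{-1}Ga_l,\qquad \gamma_l=(Ma_l)_l,\qquad
\|P_\sigma u_l\|^2=\frac{\operatorname{Im}(a_l^\dagger M_\sigma a_l)}{\eta}. \tag{23}
$$

*Precision.* Take $\alpha$ to be the least power of two with $\alpha\ge2^B+K2^{3B}$, so that it bounds every $\|H_l\|$. By Eq. (8), the coordinates of each shift in an $n$-step walk lie in $\alpha10^{-n}\mathbb Z$, with $\eta\ge\alpha2^{-n}$ and $|z|\le\alpha2^{n+1}$. The shifts can therefore be stored exactly.

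The inverses needed for Eqs. (22) and (23) are bounded by

$$
\|(I+C_lM)^{-1}\|\le1+\frac{2^B\|G\|^2}\eta,\qquad \frac1{\|u_l\|}\le\alpha+|z|,
$$

$$
\frac1{|1+c_l\gamma_l|}=\big|1-c_l\langle g_l|(H_l-z)^{-1}|g_l\rangle\big|\le1+\frac{2^{3B}}\eta .
$$

All quantities that occur, including those by which we divide and their reciprocals, have size at most $2^{\mathcal O(B+K+n)}$. Applying (S) with $b=\mathcal O(B+K+n+\log(1/\tau))$ thus gives $\omega_l$, the entries of $\hat u_l$, and the weights $\|P_\sigma\hat u_l\|^2$ to any error $\tau$ in polynomial time.

*Circuit.* From these data, Appendix A constructs a unitary $\mathcal P_l$ that prepares $|\hat u_l\rangle$ to error $\delta$, at a cost polynomial in the above parameters and $\log(1/\delta)$. Then

$$
\mathcal P_l\big[I+(\omega_l-1)|0\rangle\langle0|\big]\mathcal P_l^\dagger
$$

is within $4\delta$ of $V_l$. The phases $\omega_l$, $W_z(D)$, and $\Theta$ are applied by computing an angle to finite precision, rotating under the control of its bits, and uncomputing it. All computations are reversible and read $z$ from its register, so they work for a superposition of shifts.

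Choose $n$ so that Eq. (12) is at most $\varepsilon/2$. Implement each of the $2n$ queries, and $\Theta$, to error $\varepsilon/(4n+2)$. The total error is at most $\varepsilon$, which proves Eq. (21).

Access to matrix entries alone would not suffice. Take $D=|w\rangle\langle w|$ for an unknown label $w$, and add the projector onto the uniform superposition. Evolution for time $\frac\pi2 2^{s/2}$ finds $w$ [25], which requires $\Omega(2^{s/2})$ entry queries [26]. Condition (S) is where the structure of the plasma enters.

## IV. QUANTUM ALGORITHM FOR THE LINEARIZED VLASOV-POISSON SYSTEM

Equation (6) has the form of Eq. (19), with $K=2d$ and $s,B=\mathcal O(L)$. Its entries are elementary functions of the grid index and can be computed in polynomial time. To prove the theorem, it remains to compute $M_\sigma(z)$.

Write each $j_p$ with its most significant bit first. A prefix then selects a box $\mathcal B$ of velocity indices, possibly together with some field states. The field states contribute at most $d$ terms $\pm1/z$ to an entry of $M_\sigma$. The remaining contribution is $\Delta v\,(2\pi)^{-d/2}$ times a sum

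$$
S=\sum_{\mathbf j\in\mathcal B}\frac{\varphi(\mathbf v_{\mathbf j})\,e^{-|\mathbf v_{\mathbf j}|^2/2}}{\mathbf k\cdot\mathbf v_{\mathbf j}-z}, \tag{24}
$$

where $\varphi$ is a monomial of degree at most two. We must evaluate $S$ without enumerating the grid, even when $z$ is exponentially close to a pole.

### A. The one-dimensional linearized Vlasov-Poisson system

We reduce Eq. (24) to sums of polynomials. The reduction is written in vector notation because it applies in every dimension. Let $R\ge1$ be an integer, and let $v_*=\max(1,\max_pv_{p,\max})$.

First, discard the points with some $|v_{\mathbf j,p}|>\lceil\sqrt{2R}\,\rceil$. Their Gaussian factor is at most $2^{-R}$, and the remaining points again form a box. On that box,

$$
\frac{|\mathbf v|^2}2\le Y:=\frac d2\lceil\sqrt{2R}\,\rceil^2=\mathcal O(R).
$$

Replace the exponential by its Taylor polynomial in $|\mathbf v|^2/2$ with $R'=\lceil2eY\rceil$ terms. The error is at most $Y^{R'}/R'!\le2^{-R'}\le2^{-R}$.

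Second, expand the denominator on dyadic cells, as in the fast multipole method [27]. Partition the axis of $x=\mathbf k\cdot\mathbf v$ into the central interval $|x-\xi|\le\eta/2$ and the intervals

$$
2^{m-1}\eta<\pm(x-\xi)\le2^m\eta,\qquad m=0,1,2,\dots
$$

Only $\mathcal O(\log[2+(\|D\|+|\xi|)/\eta])$ cells meet the grid. In a cell with midpoint $x_0$, we have $|x-x_0|\le|x_0-z|/2$. Therefore

$$
\left|\frac1{x-z}-\sum_{m=0}^{R-1}\frac{(x_0-x)^m}{(x_0-z)^{m+1}}\right|
=\left|\frac{x_0-x}{x_0-z}\right|^R\frac1{|x-z|}\le\frac{2^{-R}}\eta . \tag{25}
$$

Together, these replacements change $S$ by at most $3N_vv_*^2\,2^{-R}/\eta$. Error $2^{-b}$ is reached with

$$
R=b+\mathcal O\big(\log(2+N_vv_*^2/\eta)\big).
$$

On each cell, the summand is now a polynomial in $\mathbf j$ of degree $\mathcal O(R)$. The real and imaginary parts of its coefficients are rational and have polynomial bit length.

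For $d=1$, the indices in a cell form an interval of integers. Faulhaber's formula sums a polynomial over such an interval exactly, in time polynomial in the degree and the bit lengths. This establishes (S), and Eq. (21) proves the theorem for $d=1$.

### B. The higher dimensional Vlasov-Poisson systems

For $d\ge2$, the indices in a cell are the integer points of a box intersected with a slab. After clearing denominators, a strict inequality between integers can be replaced by a weak one. These indices are thus the integer points of a rational polytope whose description has polynomial length.

We use the following weighted form of Barvinok's algorithm [28], established in Sec. 3 of Ref. [29]. *For fixed $d$, given a rational polytope $\Omega\subset\mathbb R^d$ defined by linear inequalities and a polynomial $f$ with integer coefficients, the sum $\sum_{\mathbf j\in\Omega\cap\mathbb Z^d}f(\mathbf j)$ can be computed exactly in time polynomial in the input length and the degree of $f$.*

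Clear the denominators of our polynomials and apply this result to their real and imaginary parts on each cell. This establishes (S) for every fixed $d$ and completes the proof of the theorem.

The vector $\mathbf k$ need not be aligned with the grid. An irrational $\mathbf k$ can be rounded, because $\|e^{-iHt}-e^{-iH't}\|\le t\|H-H'\|$. It can also be read from a quantum register, since it enters only through reversible arithmetic. With a spatial quantum Fourier transform, all modes of a periodic grid with $N_x$ points are then evolved together in $\mathrm{poly}(L,\log N_x)$ gates.

### C. Initialization and extracting data

From here on, assume $\Delta v_p\le1$. Some grid point then has all $|v_p|\le1/2$, so $|\mu\rangle=\sum_{\mathbf j}\mu_{\mathbf j}|0\rangle_r|\mathbf j\rangle_v$ has norm at least $2^{-\mathcal O(L)}$.

The initial condition used in Ref. [4] is $f_1=0.1f_{\rm M}$, with the field fixed by Gauss's law. The corresponding state is a combination of $|\mu\rangle$ and the field states. Its prefix weights require only sums like Eq. (24) without the denominator. Appendix A therefore prepares it with $\mathrm{poly}(L)$ gates and no QRAM.

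Amplitude estimation [30] gives the normalized field energy to error $\delta$, with constant success probability, from $\mathcal O(1/\delta)$ runs at tolerance $\varepsilon=\Theta(\delta)$. The same holds for the normalized deviation from the Maxwellian considered in Ref. [4]. Table I compares the resulting costs.

**Table I.** Comparison for $d=1,2,3$ and fixed physical parameters. Here $T=t+\log(1/\varepsilon)$.

| | OAA-based HS [4] | This work |
|---|---|---|
| Subroutine | Block-encoding of $H$ | Cayley transform of $H$ |
| Number of calls | $\mathcal O(T)$ | $\mathcal O(\log(2+t)+\log(1/\varepsilon))$ |
| Gates for $e^{-iHt}$ | $T\,\mathrm{poly}(\log N_v)$ | $\mathrm{poly}(L)$ |
| Field energy at one time | $T\,\mathrm{poly}(\log N_v)/\delta$ | $\mathrm{poly}(L)/\delta$ |
| Field energy at $N_t$ times up to $t$ | $N_tT\,\mathrm{poly}(\log N_v)/\delta$ | $N_t\,\mathrm{poly}(L)/\delta$ |

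### D. Electromagnetic fields and collisions

The Vlasov-Maxwell system without a background magnetic field [3,10] has three additional amplitudes $\mathbf B$. If $c$ is the dimensionless speed of light, the term $-c\,\mathbf k\times\mathbf B$ is added to $i\dot{\mathbf E}$, and $i\dot{\mathbf B}=c\,\mathbf k\times\mathbf E$. These are six real symmetric couplings between basis states. Each splits into two rank-one terms as in Eq. (6), and no new velocity sums appear. The theorem therefore holds with the bit length of $c$ included in $\ell$.

Number-conserving Bhatnagar-Gross-Krook collisions at rate $\nu$ give

$$
\dot\psi=-(iH+\nu\Gamma)\psi,\qquad \Gamma=|0\rangle\langle0|_r\otimes I-\frac{|\mu\rangle\langle\mu|}{\|\mu\|^2},
$$

where $\Gamma$ is a projector. For Hermitian $H$, $\nu\Gamma\succeq0$, and $t\ge0$, the identity of An, Liu, and Lin [31] reads

$$
e^{-(iH+\nu\Gamma)t}=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i(H+\nu\Gamma\tan\theta)t}\,d\theta . \tag{26}
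$$

Each Hamiltonian in the integral satisfies (S). Its velocity diagonal is shifted by a constant, and its one additional rank-one term requires only Eq. (24) with $\deg\varphi\le1$.

Apply the midpoint rule with $2^b$ nodes. The cells that come within $\varepsilon$ of an endpoint contribute error $\mathcal O(\varepsilon+2^{-b})$. Elsewhere, the integrand has Lipschitz constant at most $\nu t/\sin^2\varepsilon$. Hence $b=\mathcal O(\log[(2+\nu t)/\varepsilon])$ gives error $\mathcal O(\varepsilon)$. At the nodes, $|\tan\theta|\le2^b$, and rounding $\tan\theta$ to $\mathcal O(b)$ bits preserves this error.

Prepare the node index with Hadamard gates, run the simulation controlled on it, and undo the Hadamard gates. This block-encodes Eq. (26) with normalization one and error $\mathcal O(\varepsilon)$. It uses $\mathrm{poly}(L)$ gates when the bit length of $\nu$ is included in $\ell$. Obtaining the normalized solution additionally requires the usual postselection on its norm.

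## V. SUMMARY

We have reduced the gate complexity of simulating the linearized Vlasov-Poisson Hamiltonian from linear to polylogarithmic in the evolution time, while keeping polylogarithmic dependence on the grid size and the inverse error. The proof combines an adaptive walk of the Cayley shift, an exact factorization into generalized reflections, and efficient summation over the velocity lattice. We have also determined the Cayley query complexity of HS to be $\Theta(\log\alpha t)$, independently of the error tolerance.

These results are analytical and asymptotic. We have not optimized the polynomial in $L$, and the arithmetic overhead should make QSVT preferable for short times on small grids. The improvement concerns coherent evolution of arbitrary input states. We do not claim an exponential advantage over classical algorithms for scalar outputs from Maxwellian initial data, where the same structure is available classically. The finite-difference magnetized Hamiltonians of Refs. [9,10] and spatially inhomogeneous equilibria are not covered, and their fast-forwarding is left open.

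## Appendix A: From prefix weights to state preparation

We use the tree construction of Grover and Rudolph [32], with an error bound that allows arbitrarily small weights. Let $u$ be a unit vector on $s$ qubits, and put $p(\sigma)=\|P_\sigma u\|^2$. Suppose that we can compute $\tilde p(\sigma)>0$ and $\tilde u_j\ne0$ within $\tau<1$ of $p(\sigma)$ and $u_j$. Positivity and nonvanishing can be enforced by an arbitrarily small adjustment.

For each prefix $\sigma$ of length less than $s$, define

$$
w=\big(\sqrt{p(\sigma0)},\sqrt{p(\sigma1)}\big),\qquad \tilde w=\big(\sqrt{\tilde p(\sigma0)},\sqrt{\tilde p(\sigma1)}\big).
$$

Controlled on $\sigma$, rotate the next qubit from $|0\rangle$ to $\tilde w/\|\tilde w\|$. In the ideal state, this branch has amplitude $\|w\|$. Its error is therefore

$$
\left\|\,\|w\|\frac{\tilde w}{\|\tilde w\|}-w\right\|\le2\|\tilde w-w\|\le2\sqrt{2\tau}. \tag{A1}
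$$

Different prefixes are orthogonal, so one level contributes at most $2^{s/2+1}\sqrt{2\tau}$. The errors of the $s$ levels add by unitarity.

Finally, apply the phase $\tilde u_j/|\tilde u_j|$ to $|j\rangle$. The same inequality bounds its error by $2^{s/2+1}\tau$. Rounding all angles to precision $\tau$ adds $\mathcal O(s\tau)$. The total error is $\mathcal O(s2^{s/2}\sqrt\tau)$, so $\log(1/\tau)=\mathcal O(s+\log(1/\delta))$ suffices for error $\delta$.

Each level reversibly computes one angle from its control bits, rotates, and uncomputes the angle. The scratch register returns exactly to zero on every input. The preparation uses $\mathcal O(s)$ evaluations of weights and entries, together with polynomially many further gates.

## References

[1] G. H. Low and I. L. Chuang, Phys. Rev. Lett. **118**, 010501 (2017); Quantum **3**, 163 (2019).

[2] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, Proc. STOC 2019, p. 193.

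[3] A. Engel, G. Smith, and S. E. Parker, Phys. Rev. A **100**, 062315 (2019).

[4] K. Toyoizumi, N. Yamamoto, and K. Hoshino, arXiv:2304.08937.

[5] L. D. Landau, J. Phys. (USSR) **10**, 25 (1946).

[6] D. W. Berry, D. Motlagh, G. Pantaleoni, and N. Wiebe, Phys. Rev. A **110**, 012612 (2024).

[7] M. Pocrnic and D. Motlagh, arXiv:2608.02734.

[8] G. H. Low, arXiv:2610.01125.

[9] K. Paul, Rahul V, S. Aravinda, and R. K. Gangwar, arXiv:2608.23127.

[10] D. Rai, Rahul V, R. K. Gangwar, and S. Aravinda, arXiv:2612.24858.

[11] A. Ameri et al., arXiv:2303.03450.

[12] D. Jennings et al., Quantum **8**, 1553 (2024).

[13] B. K. Berntson, D. Jennings, M. Lostaglio, and S. Parker, arXiv:2607.14308.

[14] Y. Atia and D. Aharonov, Nat. Commun. **8**, 1572 (2017).

[15] S. Gu, R. D. Somma, and B. Şahinoğlu, Quantum **5**, 577 (2021).

[16] U. Feige, P. Raghavan, D. Peleg, and E. Upfal, SIAM J. Comput. **23**, 1001 (1994).

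[17] C. Granade and N. Wiebe, arXiv:2208.04526.

[18] D. W. Berry, A. Rawat, S. Simon, and G. H. Low, arXiv:2610.02939.

[19] Y. Tong, D. An, N. Wiebe, and L. Lin, Phys. Rev. A **104**, 032422 (2021).

[20] A. Alase and S. Karuvade, arXiv:2410.04837.

[21] D. O'Malley et al., arXiv:2205.00645.

[22] B. Helffer and J. Sjöstrand, Lecture Notes in Physics **345**, 118 (1989); E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Chap. 2.

[23] A. M. Childs and N. Wiebe, Quantum Inf. Comput. **12**, 901 (2012); D. W. Berry et al., Phys. Rev. Lett. **114**, 090502 (2015).

[24] P. Høyer, J. Neerbek, and Y. Shi, Algorithmica **34**, 429 (2002).

[25] E. Farhi and S. Gutmann, Phys. Rev. A **57**, 2403 (1998).

[26] C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).

[27] L. Greengard and V. Rokhlin, J. Comput. Phys. **73**, 325 (1987).

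[28] A. I. Barvinok, Math. Oper. Res. **19**, 769 (1994).

[29] J. A. De Loera, R. Hemmecke, M. Köppe, and R. Weismantel, Math. Oper. Res. **31**, 147 (2006).

[30] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, Contemp. Math. **305**, 53 (2002).

[31] D. An, J.-P. Liu, and L. Lin, Phys. Rev. Lett. **131**, 150603 (2023).

[32] L. Grover and T. Rudolph, arXiv:quant-ph/0208112.
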